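\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A M\"untz-type theorem for the profile]{A M\"untz-type theorem for the profile of random recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a random recursive tree with $n+1$ vertices, the size of a level of order $o(\log n)$ is asymptotically normal, whereas the levels of order $\log n$ (the bulk) are governed by a random analytic function. We show that for the joint law of the first $K$ level sizes the transition between these regimes occurs already at $K\asymp\sqrt{\log n}$. All linear combinations of these $K$ numbers are asymptotically normal if and only if $K=o(\sqrt{\log n})$, and this is also equivalent to their asymptotic independence of the bulk. They determine the size of every level in the bulk, up to a factor $1+o(1)$, if and only if $K/\sqrt{\log n}\to\infty$. For an arbitrary set of levels the role of $K^2$ is played by the sum of its elements. The proofs rest on interpolation by Blaschke products and on an estimate for the entropy of the profile.
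\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\T_0$ be the tree consisting of a root labeled $0$. For $n\in\N$, let $\T_n$ be obtained by joining a new vertex labeled $n$ to a uniformly chosen vertex of $\T_{n-1}$. Then $\T_n$ is a {\it random recursive tree} with $n+1$ vertices. We write $X_n(k)$ for the number of its vertices at {\it level} $k$, that is, at distance $k$ from the root. The sequence $(X_n(k))_{k\geq 0}$ is the {\it profile} of $\T_n$; see Chapter 6 of \cite{Drmota} for background. It is convenient to put
$$x_n(k):=\frac{k!\,X_n(k)}{(\log n)^k}.$$

The known limit theory of the profile has two parts. The first concerns the levels $k=o(\log n)$, for which Fuchs, Hwang and Neininger \cite{FHN} proved that $X_n(k)$ is asymptotically normal. Iksanov and Kabluchko \cite{IK1} obtained a functional limit theorem for $(X_{[n^u]}(1),\ldots,X_{[n^u]}(K))_{u\geq 0}$ with $K$ fixed. At $u=1$ it says that
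\begin{equation}\label{IK}
\Big(\frac{\sqrt{\log n}}{k}\,(x_n(k)-1)\Big)_{1\leq k\leq K}~\overset{{\rm d}}{\longrightarrow}~{\rm normal}\Big(0,\Big(\frac{1}{k+l-1}\Big)_{1\leq k,l\leq K}\Big).
\end{equation}
In \cite{IK2} they found Gaussian finite-dimensional limits for $(X_n([k_nu]))_{u>0}$ whenever $k_n\to\infty$ and $k_n=o(\log n)$. Correlations of pairs of levels were determined in \cite{DH}. Related results for other models can be found in \cite{BDI,GS}.

The second part concerns the levels of order $\log n$, which we call the {\it bulk}. Almost surely, the limit
$$Z(\alpha):=\lim_{n\to\infty}n^{-\alpha}\sum_{k\geq 0}X_n(k)\alpha^k$$
exists locally uniformly in a complex neighborhood of $(0,e)$, is positive on $(0,e)$, and satisfies
\begin{equation}\label{bulk}
\lim_{n\to\infty}\ \max_{\varepsilon\leq k/\log n\leq e-\varepsilon}\big|x_n(k)-Z(k/\log n)\big|=0,\quad \varepsilon\in(0,1).
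\end{equation}
These facts are contained in Section 3 of Kabluchko, Marynych and Sulzbach \cite{KMS}; earlier results of this kind appear in \cite{Biggins,CKMR,DJN,FHN}. The random function $Z$ is not Gaussian. Since the height of $\T_n$ is asymptotic to $e\log n$, see \cite{Pittel}, relation \eqref{bulk} describes all but an arbitrarily small proportion of the levels.

The Gaussian theorems above involve a bounded number of levels at a time. They leave open how large $K$ may be if the first $K$ levels are to remain jointly Gaussian, and how the low levels are related to $Z$. One might expect that nothing changes until $K$ is of order $\log n$. We show that the Gaussian regime ends at $\sqrt{\log n}$, and that beyond this point the low levels determine the whole bulk.

For a nonempty finite set $\Lambda\subset\N$, put
$$X_n(\Lambda):=(X_n(k))_{k\in\Lambda},\qquad \|\Lambda\|:=\sum_{k\in\Lambda}k.$$
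A {\it linear statistic} of $X_n(\Lambda)$ is a linear combination of its coordinates with deterministic coefficients, which may depend on $n$. Given deterministic sets $\Lambda_n$, we say that the levels $\Lambda_n$
\begin{itemize}
\item are {\it jointly normal} if, for every sequence $(L_n)$ of linear statistics of $X_n(\Lambda_n)$ with coefficients not all zero, there are constants $a_n$ and $b_n>0$ such that $(L_n-a_n)/b_n$ converges in distribution to ${\rm normal}(0,1)$;
\item are {\it independent of the bulk} if $\E\big|\Prob\{A\mid X_n(\Lambda_n)\}-\Prob\{A\}\big|\to 0$ for every event $A\in\sigma(Z)$;
\item {\it determine the bulk} if, for every $\alpha\in(0,e)$, there are functions $f_n$ such that $f_n(X_n(\Lambda_n))/X_n([\alpha\log n])\to 1$ in probability;
\item {\it determine the bulk linearly} if, for every $\varepsilon\in(0,1)$, there are linear statistics $\widehat X_n(m)$ of $X_n(\Lambda_n)$ such that
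\begin{equation}\label{linear}
\max_{\varepsilon\leq m/\log n\leq e-\varepsilon}\bigg|\frac{\widehat X_n(m)}{X_n(m)}-1\bigg|~\overset{\Prob}{\longrightarrow}~0.
\end{equation}
\end{itemize}

\begin{Theorem}\label{main1}
Let $(K_n)$ be any sequence of positive integers and $\Lambda_n=\{1,\ldots,K_n\}$.

{\rm (a)} The following are equivalent: $K_n/\sqrt{\log n}\to 0$; the levels $\Lambda_n$ are jointly normal; they are independent of the bulk.

{\rm (b)} The following are equivalent: $K_n/\sqrt{\log n}\to\infty$; the levels $\Lambda_n$ determine the bulk; they determine the bulk linearly.
\end{Theorem}

For arbitrary sets of levels the criterion involves only the sum of the levels, much as the M\"untz--Sz\'asz theorem involves only a sum over the exponents.

\begin{Theorem}\label{main2}
Suppose that $\limsup_{n\to\infty}\max\Lambda_n/\log n<e$.

{\rm (a)} The following are equivalent:
\begin{itemize}
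\item[(i)] $\|\Lambda_n\|/\log n\to\infty$;
\item[(ii)] for every $u\in[1,2]$, the levels $\Lambda_n$ of $\T_{[n^u]}$ determine its bulk linearly;
\item[(iii)] for all $u$ in a subset of $[1,2]$ of positive outer Lebesgue measure, the levels $\Lambda_n$ of $\T_{[n^u]}$ determine its bulk.
\end{itemize}
Under {\rm (i)}, the maximum in \eqref{linear} can be made $O_{\Prob}(\exp(-c\|\Lambda_n\|/\log n))$, with $c>0$ not depending on $n$.

{\rm (b)} If $\max\Lambda_n=o(\log n)$, then the levels $\Lambda_n$ are jointly normal if and only if $\|\Lambda_n\|/\log n\to 0$.
\end{Theorem}

\begin{Rem}
Take, for instance, $K_n=[(\log n)^{0.6}]$. The first $K_n$ levels contain only $n^{o(1)}$ vertices, and each of their sizes is asymptotically normal. Yet these sizes give every level in the bulk with a relative error smaller than any power of $1/\log n$. They also determine, in the limit, every measurable functional of $Z$. An example is the random term in the expansion $\sum_k kX_n(k)=n\log n+nZ'(1)+o(n)$ of the total path length. If $K_n\asymp\sqrt{\log n}$, then Theorem \ref{main1} shows that the first $K_n$ levels retain some, but not all, of the information in $Z$.
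\end{Rem}

\begin{Rem}
The threshold can be guessed from \eqref{IK}. Multiplying the size of the tree by $e$ moves each coordinate there by about $(\log n)^{-1/2}$. The entries of the inverse Hilbert matrix sum to $K^2$, so this displacement has squared length $K^2/\log n$ in the norm associated with the limit law.
\end{Rem}

\begin{Rem}
The negative statements on determination allow arbitrary functions of the exact integer counts. In Theorem \ref{main2}(a) the negative statement is obtained for almost every $u$; for general sets $\Lambda_n$ we do not know whether it holds for every $u$. Theorem \ref{main1} has no such exception.
\end{Rem}

\section{Our approach and auxiliary tools}

We use the continuous-time embedding from \cite{Pittel}, as was done in \cite{IK1}. An ancestor is born at time $0$, and every individual gives birth at the points of its own Poisson process of unit rate. Let $Y_k(t)$ be the number of individuals of generation $k$ born by time $t$, so that $Y_0(t)=1$. Let $N(t):=\sum_{k\geq 1}Y_k(t)$, and let $\tau_n$ be the $n$th jump time of $N$. We identify $\T_n$ with the family tree at time $\tau_n$, whence $X_n(k)=Y_k(\tau_n)$. The following facts are standard: the sequences $(\T_n)$ and $(\tau_n)$ are independent; the increments $\tau_{n+1}-\tau_n$ are independent and exponential with rates $n+1$; $\Prob\{N(t)\geq m\}=(1-e^{-t})^m$; and $\tau_n-\log n$ converges a.s.\ to a Gumbel variable.

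Put $U_k(t):=\E Y_k(t)=t^k/k!$. The martingales $M_j(t):=Y_j(t)-\int_0^tY_{j-1}(s)\dd s$, $j\in\N$, have no common jumps, and $\dd\langle M_j\rangle_s=Y_{j-1}(s)\dd s$. Iterating their definition gives
\begin{equation}\label{repr}
Y_k(t)=U_k(t)+\sum_{j=1}^k\int_{[0,\,t]}U_{k-j}(t-s)\dd M_j(s).
\end{equation}
In particular, with $(z)_j:=z(z-1)\cdots(z-j+1)$,
\begin{equation}\label{var}
\Var\frac{Y_k(t)}{U_k(t)}=\sum_{j=1}^k\frac{(k)_j^2}{(2k-j)_j\,t^j}\leq\sum_{j=1}^k\Big(\frac kt\Big)^j.
\end{equation}

The main results will be deduced from three theorems. Throughout, $c$ and $C$ are positive constants whose values may change from line to line.

\begin{Theorem}\label{clt}
If $\|\Lambda_n\|=o(\log n)$, then the levels $\Lambda_n$ are jointly normal.
\end{Theorem}

Its proof rests on an inequality for the variance (Lemma \ref{markov}) which resembles Newman's inequality \cite{Newman} for M\"untz polynomials.

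\begin{Theorem}\label{interp}
For each $\varepsilon\in(0,1)$ there are $\kappa\in(0,\varepsilon^2)$, $c$, $C$ and $n_0$ with the following property. Let $n\geq n_0$, $t:=\log n$ and $\sqrt t\leq S\leq\kappa t^2$. Suppose that $\|\Lambda\|\geq S$ and $K:=\max\Lambda\leq\min((e-\varepsilon)t,\kappa S)$. Then there are linear statistics $\widehat x_n(m)$ of $X_n(\Lambda)$ such that
$$\E\max_{\sqrt S\leq m\leq(e-\varepsilon)t}\frac{|\widehat x_n(m)-x_n(m)|}{\delta(m)}\leq C,\quad\text{where}\quad\delta(m):=\frac tm\exp\Big(-\frac{cSm}{(m+K)^2}\Big)+e^{-c\sqrt S}.$$
\end{Theorem}

To prove this, we show that, up to exponentially small errors, the numbers $x_n(k)$ are the values of a random analytic function at points lying at distance of order $k/t$ from the boundary of its domain. The condition $\|\Lambda\|/t\to\infty$ then expresses the failure of the Blaschke condition. The use of Blaschke products in M\"untz-type problems is classical; see Chapter 4 of \cite{BE}.

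We denote by $H$ the Shannon entropy and by $I$ the mutual information.

\begin{Theorem}\label{info}
There are absolute constants $C$ and $n_0$ such that, for $n\geq n_0$, $1\leq m\leq n^{1/5}$ and every nonempty finite $\Lambda\subset\N$,
$$\int_1^2 I\big(\T_m;X_{[n^u]}(\Lambda)\big)\dd u\leq C\log(m+1)\,\frac{\|\Lambda\|+(\log\log n)^2}{\log n}.$$
\end{Theorem}

Here we borrow an idea from the theory of random walks on groups \cite{KV}: the information about the first steps is an increment of entropy. Because of this, it suffices to know the entropy of $(Y_k(t))_{k\in\Lambda}$ up to an error of order $k+\log t$ for each level $k$. We reach this precision by a coupling that works through the generations one at a time.

Two lemmas about $Z$ alone are proved in the Appendix.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{Lemma}\label{critical}
Suppose that $\max\Lambda_n=o(\log n)$ and $\limsup_{n\to\infty}\|\Lambda_n\|/\log n>0$. Then the levels $\Lambda_n$ are neither jointly normal nor independent of the bulk.
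\end{Lemma}
\begin{proof}
We work along a subsequence on which $\|\Lambda_n\|\geq\rho\log n$ for some $\rho>0$. Fix $\alpha\in(0,1)$ and apply Theorem \ref{interp} with $\varepsilon=1/2$ and $S=\rho\log n$. By \eqref{bulk}, the pairs $(\widehat x_n([\alpha\log n]),Z(\alpha))$ are tight, and by Fatou's lemma any subsequential distributional limit $(\xi,Z^\ast)$ satisfies
\begin{equation}\label{close}
\E|\xi-Z^\ast|\leq C\alpha^{-1}e^{-c\rho/\alpha}.
\end{equation}
Here $Z^\ast$ has the law of $Z(\alpha)$, and $c$ and $C$ do not depend on $\alpha$. If the levels are jointly normal, then $\xi$ is normal or constant by the convergence of types theorem. If they are independent of the bulk, then $\xi$ is independent of $Z^\ast$, and \eqref{close} remains true with $\xi$ replaced by a suitable constant. For small $\alpha$, either conclusion contradicts Lemma \ref{nonnormal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
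Part (b) follows from Theorem \ref{clt} and Lemma \ref{critical}. In part (a), (ii) trivially implies (iii).

Assume (i). We may take $\varepsilon$ so small that $\max\Lambda_n\leq(e-\varepsilon)t$ for large $n$, where $t=\log n$. Put $S:=\min(\|\Lambda_n\|,\kappa t^2)$. Then $S\geq c\|\Lambda_n\|$ and $S/t\to\infty$, so Theorem \ref{interp} applies for large $n$. For $\varepsilon t\leq m\leq(e-\varepsilon)t$ we have $m\geq\sqrt S$ and $\delta(m)\leq Ce^{-cS/t}$. By \eqref{bulk}, the minimum of $x_n(m)$ over these $m$ has a positive limit a.s. Hence \eqref{linear} holds, at the stated rate, with $\widehat X_n(m):=t^m\widehat x_n(m)/m!$. The same argument with $[n^u]$ in place of $n$ gives (ii).

Assume (iii), with a set of outer measure $a>0$. Fix $d\in\N$ and distinct $\alpha_1,\ldots,\alpha_d\in[1/2,1)$, and put ${\bf Z}:=(Z(\alpha_1),\ldots,Z(\alpha_d))$. For $u$ in the given set, \eqref{bulk} shows that ${\bf Z}$ is the limit in probability of functions of $X_{[n^u]}(\Lambda_n)$. The data processing inequality and the lower semicontinuity of mutual information under weak convergence give
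\begin{equation}\label{lsc}
I(\T_m;{\bf Z})\leq\liminf_{n\to\infty}I\big(\T_m;X_{[n^u]}(\Lambda_n)\big),\quad m\in\N.
\end{equation}
By Fatou's lemma and Theorem \ref{info},
$$a\,I(\T_m;{\bf Z})\leq C\log(m+1)\liminf_{n\to\infty}\|\Lambda_n\|/\log n.$$
Letting $m\to\infty$ and using Lemma \ref{dimension}, we see that the last lower limit is at least $ad/(6C)$. Since $d$ is arbitrary, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $\Lambda=\{1,\ldots,K\}$, the sequence $(X_n(\Lambda))_{n\geq 0}$ is a Markov chain with respect to the filtration of the trees. Hence $I(\T_m;X_n(\Lambda))$ is nonincreasing in $n\geq m$. Theorem \ref{info} with $[\sqrt n]$ in place of $n$ therefore gives, for fixed $m$ and large $n$,
\begin{equation}\label{infoK}
I(\T_m;X_n(\Lambda_n))\leq C\log(m+1)\,\frac{K_n^2+(\log\log n)^2}{\log n}.
\end{equation}

(a) Let $K_n=o(\sqrt{\log n})$. Joint normality follows from Theorem \ref{clt}. For $A\in\sigma(Z)$, Pinsker's inequality yields
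$$\E\big|\Prob\{A\mid X_n(\Lambda_n)\}-\Prob\{A\}\big|\leq\E\big|{\bf 1}_A-\Prob\{A\mid\T_m\}\big|+\sqrt{I(\T_m;X_n(\Lambda_n))/2}.$$
The second term vanishes as $n\to\infty$ by \eqref{infoK}. The first vanishes as $m\to\infty$ by martingale convergence, since the labeled tree $\T_m$ determines $\T_0,\ldots,\T_{m-1}$. Conversely, both properties are inherited by subsets of $\Lambda_n$. So it suffices to apply Lemma \ref{critical} to the first $\min(K_n,\lceil\sqrt{\log n}\rceil)$ levels.

(b) If $K_n/\sqrt{\log n}\to\infty$, apply Theorem \ref{main2}(a) to the first $\min(K_n,\lceil\log n\rceil)$ levels. Conversely, if the levels $\Lambda_n$ determine the bulk, then \eqref{lsc} holds with $u=1$. Together with \eqref{infoK} and Lemma \ref{dimension} this gives $\liminf_{n\to\infty}K_n^2/\log n\geq d/(6C)$ for every $d$.
\end{proof}

\section{Proof of Theorem \ref{clt}}

Given real numbers $(c_k)_{k\in\Lambda}$, not all zero, put
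$$P:=\sum_{k\in\Lambda}c_kU_k,\quad L(t):=\sum_{k\in\Lambda}c_kY_k(t),\quad L^\ast(t):=\sum_{k\in\Lambda}c_kY_{k-1}(t),\quad V(t):=\Var L(t).$$
For fixed $t>0$, write $g_j(s):=P^{(j)}(t-s)$. By \eqref{repr},
\begin{equation}\label{L}
L(t)-P(t)=\sum_{j\geq 1}\int_{[0,\,t]}g_j\,\dd M_j,\qquad V(t)=\sum_{j\geq 1}\int_0^tP^{(j)}(x)^2U_{j-1}(t-x)\dd x>0.
\end{equation}
Differentiating, and then applying \eqref{repr} to $L^\ast$, we obtain
\begin{equation}\label{Vprime}
V'(t)=g_1(0)^2+\sum_{j\geq 2}\int_0^tg_j(s)^2U_{j-2}(s)\dd s=\E L^\ast(t)^2.
\end{equation}

\begin{Lemma}\label{markov}
For $t>0$ we have $tV'(t)\leq 2\|\Lambda\|V(t)$ and
\begin{equation}\label{point}
\sum_{j\geq 1}g_j(s)^2U_{j-1}(s)\leq V'(t)+2\sqrt{V(t)V'(t)},\quad 0\leq s\leq t.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\Sigma(t)$ be the covariance matrix of $(Y_k(t))_{k\in\Lambda}$. It is positive definite, and $\Sigma'(t)$ is positive semidefinite by \eqref{Vprime}. Therefore
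$$V'(t)/V(t)\leq{\rm tr}\big(\Sigma(t)^{-1}\Sigma'(t)\big)=(\log\det\Sigma(t))'.$$
By \eqref{repr}, the covariance matrix of $(t^{-k}Y_k(t))_{k\in\Lambda}$ equals $\sum_{j\geq 1}t^{-j}A_j$ with positive semidefinite matrices $A_j$ not depending on $t$. Its determinant $t^{-2\|\Lambda\|}\det\Sigma(t)$ is thus nonincreasing, which proves the first claim. The left-hand side of \eqref{point} equals
$$g_1(0)^2+\int_0^s\Big(\sum_{j\geq 2}g_j^2U_{j-2}-2\sum_{j\geq 1}g_jg_{j+1}U_{j-1}\Big)(v)\dd v.$$
So \eqref{point} follows from \eqref{L}, \eqref{Vprime} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Let $t=\log n$ and $\Lambda=\Lambda_n$, and scale the coefficients so that $V(t)=1$. By Lemma \ref{markov}, for each fixed $A>0$,
\begin{equation}\label{flat}
V(u)\to 1\quad\text{and}\quad V'(u)\to 0\quad\text{uniformly in }u\in[t-A,t+A].
\end{equation}
Consider the probability measure $\pi(\{j\}\times\dd s):=g_j(s)^2U_{j-1}(s)\dd s$ on $\N\times[0,t]$. By \eqref{Vprime}, $\int(j-1)s^{-1}\dd\pi\leq V'(t)$.

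By \eqref{L}, $L(t)-P(t)$ is the terminal value of a martingale with predictable variation $\int (Y_{j-1}(s)/U_{j-1}(s))\dd\pi$. We have $\E|Y_k(s)/U_k(s)-1|\leq 3\sqrt{k/s}$: this follows from \eqref{var} if $k\leq s/2$ and is trivial otherwise. Hence the predictable variation is within $3\sqrt{V'(t)}$ of $1$ in $L^1$. Next, $U_{j-1}(s)\geq 1$ for $s\geq j-1$, so \eqref{point} shows that $g_j(s)\to 0$ uniformly on $\{s\geq j-1\}$. The complement of this set has $\pi$-measure at most $V'(t)$. Thus $\pi\{|g_j(s)|>\eta\}\to 0$ for each $\eta>0$, which is the Lindeberg condition. By the martingale central limit theorem (see Chapter VIII of \cite{JS}), $L(t)-P(t)$ converges in distribution to ${\rm normal}(0,1)$.

It remains to replace $L(t)$ by $L(\tau_n)$. For $|u-t|\leq A$,
$$L(u)-L(t-A)=\int_{t-A}^uL^\ast(v)\dd v+\sum_{k\in\Lambda}c_k\big(M_k(u)-M_k(t-A)\big).$$
The integral tends to $0$ in probability, uniformly in $u$, by \eqref{Vprime} and \eqref{flat}. The sum is a martingale whose terminal variance is $\int_{t-A}^{t+A}\sum_kc_k^2U_{k-1}(v)\dd v$. This tends to $0$ by \eqref{flat} and by \eqref{point} with $s$ and $t$ both equal to $v$. Doob's inequality and the tightness of $\tau_n-t$ now give $L(\tau_n)-L(t)\to 0$ in probability.
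\end{proof}

\section{Proof of Theorem \ref{interp}}

In this section constants may depend on $\varepsilon$. Put $\beta:=e-\varepsilon/2$ and choose $p\in(1,2]$ with $\beta^{p-1}<p$. This is possible because $p^{1/(p-1)}\to e$ as $p\downarrow 1$. For a small $\eta\in(0,1/32]$, consider the ellipse
$$\Omega:=\{x+iy:\ y^2<\eta^2x(\beta-x)\}.$$
For $z\in\overline\Omega$, let $r=2$ if $\re z\leq 1$ and $r=p$ otherwise. We fix $\eta$ so that, for some $q_0<1$,
\begin{equation}\label{ratio}
(|z|+2\theta)^r\leq q_0\,r\,(\re z+\theta/2),\quad z\in\overline\Omega,\ 0\leq\theta\leq\eta.
\end{equation}
Indeed, if $\re z\leq 1$, then $|z|^2\leq\frac54\re z$, and the left-hand side is at most $\frac65|z|^2+24\theta^2\leq\frac32(\re z+\theta/2)$. If $\re z>1$, it is at most $(1+4\eta)^p\beta^{p-1}\re z$.

Let $J:=[\sqrt S/5]$. We assume that $\kappa\leq\eta^2$ and that $n$ is large, so that $2\leq J\leq\eta t$. Until $\kappa$ is fixed in the last step, no constant depends on it. For $\re\zeta\geq j$ put
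$$D_j(\zeta,u):=(\zeta)_j\int_{[0,\,u]}(u-s)^{\zeta-j}\dd M_j(s).$$
Then \eqref{repr} reads $k!\,Y_k(u)=u^k+\sum_{j=1}^kD_j(k,u)$. We keep the first $J$ terms of the sum and make $k$ complex:
$$F(z,u):=t^{-\zeta}\Big(u^\zeta+\sum_{j=1}^JD_j(\zeta,u)\Big),\quad\zeta=2J+tz.$$
This function is analytic in $z$ in a neighborhood of $\overline\Omega$. Write $z_k:=(k-2J)/t$, $y_k(u):=k!\,Y_k(u)/t^k$ and $\|f\|_\ast:=\E\sup_{t\leq u\leq t+1}|f(u)|$.

\begin{Lemma}\label{analytic}
There is $q\in(0,1)$ such that $\|F(z,\cdot)\|_\ast\leq C$ for $z\in\overline\Omega$, and $\|y_k-F(z_k,\cdot)\|_\ast\leq C\sqrt t\,q^J$ for integers $k\in(2J,\beta t]$.
\end{Lemma}
\begin{proof}
For deterministic $f$ and $r\in\{p,2\}$, the Burkholder--Davis--Gundy inequality and the subadditivity of $x\mapsto x^{r/2}$ give
\begin{equation}\label{bdg}
\E\Big|\int f\,\dd M_j\Big|^r\leq C\,\E\Big(\int|f|^2\dd Y_j\Big)^{r/2}\leq C\int|f(s)|^rU_{j-1}(s)\dd s.
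\end{equation}
Let $u\in[t,t+1]$, $j\leq J$ and $z\in\overline\Omega$, and let $\zeta$ be $2J+tz$ or $2J+tz-1$. Then $|(\zeta)_j|\leq|\zeta|^j$ and $\re\zeta-j\geq t\re z+J/2$. Using $1-s/u\leq e^{-s/u}$ in \eqref{bdg}, and then \eqref{ratio} with $\theta=J/t$, we get
\begin{equation}\label{D1}
\E|u^{-\zeta}D_j(\zeta,u)|^r\leq C\bigg(\frac{|\zeta|^r}{ru^{r-1}(\re\zeta-j)}\bigg)^j\leq Cq_0^j.
\end{equation}
Now let $1\leq j\leq k\leq\beta t$ be integers and $\alpha:=k/u$. With ${\rm po}(\lambda;l):=e^{-\lambda}\lambda^l/l!$ we have
$$u^{-k}(k)_j(u-s)^{k-j}=\alpha^je^{-\alpha s}\,\frac{{\rm po}(\alpha(u-s);k-j)}{{\rm po}(k;k)}\leq e\sqrt k\,\alpha^je^{-\alpha s}.$$
So \eqref{bdg} yields
\begin{equation}\label{D2}
\E|u^{-k}D_j(k,u)|^p\leq Ck^{p/2}(\beta^{p-1}/p)^j.
\end{equation}

In \eqref{D1} and \eqref{D2} we may replace $u^{-\zeta}$ and $u^{-k}$ by $t^{-\zeta}$ and $t^{-k}$ at the cost of a constant factor. To insert the supremum over $u$, note that
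$$D_j(\zeta,u)=D_j(\zeta,t)+\zeta\int_t^uD_j(\zeta-1,v)\dd v\quad\text{if }\re\zeta\geq j+1,$$
and that $|\zeta|\leq Ct$. The only term not covered by this identity is the martingale $D_k(k,u)=k!\,M_k(u)$, for which we use Doob's inequality in $L^p$. Thus, for some $q<1$, we have $\|t^{-\zeta}D_j(\zeta,\cdot)\|_\ast\leq Cq^j$ for $\zeta=2J+tz$ and $j\leq J$, and $\|t^{-k}D_j(k,\cdot)\|_\ast\leq C\sqrt t\,q^j$ for $j\leq k\leq\beta t$. Sum the first bound over $j\leq J$ and the second over $J<j\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
{\sc Choice of the nodes.} The levels not exceeding $3J$ contribute at most $6J^2\leq S/4$ to $\|\Lambda\|$. Since $\max\Lambda\leq\kappa S$, there is a set $\Lambda'\subset\Lambda\cap(3J,\infty)$ with $\kappa S\leq\|\Lambda'\|\leq 2\kappa S$.

Let $\varphi$ be a conformal map of $\Omega$ onto the unit disc which is real on $(0,\beta)$, with $\varphi(0)=1$ and $\varphi(\beta)=-1$. As the boundary of $\Omega$ is analytic, $\varphi$ is bi-Lipschitz on $\overline\Omega$. For integers $k,l\in(3J,(e-\varepsilon)t]$ we have $k/(3t)\leq z_k\leq k/t$. So the real points $w_k:=\varphi(z_k)$ satisfy
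\begin{equation}\label{nodes}
1-|w_k|\asymp k/t,\qquad|w_k-w_l|\asymp|k-l|/t,\qquad 1-w_kw_l\leq C(k+l)/t.
\end{equation}
Define
$$B(w):=\prod_{k\in\Lambda'}\frac{w-w_k}{1-w_kw},\qquad\ell_k(w):=\frac{B(w)}{B'(w_k)(w-w_k)},\qquad\widehat x_n(m):=\sum_{k\in\Lambda'}\ell_k(w_m)x_n(k).$$
Here and below $\sqrt S\leq m\leq(e-\varepsilon)t$; in particular, $m>3J$.

\smallskip
{\sc The interpolation error.} If $f$ is analytic in the unit disc and continuous in its closure, then the residue theorem gives
$$f(w)-\sum_{k\in\Lambda'}\ell_k(w)f(w_k)=\frac{B(w)}{2\pi i}\oint_{|v|=1}\frac{f(v)\,\dd v}{B(v)(v-w)},\quad|w|<1.$$
Since $|B|=1$ on the unit circle, it follows that
\begin{equation}\label{err}
\Big|F(z_m,u)-\sum_{k\in\Lambda'}\ell_k(w_m)F(z_k,u)\Big|\leq\frac{Ct}{m}\,|B(w_m)|\,\Xi(u),
\end{equation}
where $\Xi(u):=\oint|F(\varphi^{-1}(v),u)|\,|\dd v|$. By Lemma \ref{analytic}, $\|\Xi\|_\ast\leq C$. Moreover, by \eqref{nodes},
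\begin{equation}\label{blaschke}
|B(w_m)|^2=\prod_{k\in\Lambda'}\bigg(1-\frac{(1-w_m^2)(1-w_k^2)}{(1-w_mw_k)^2}\bigg)\leq\exp\Big(-\frac{c\kappa Sm}{(m+K)^2}\Big).
\end{equation}

\smallskip
{\sc The size of the coefficients.} We have $1-w_kw_l\leq|w_k-w_l|+1-w_l^2$. Hence, for $|w|\leq 1$,
$$|\ell_k(w)|\leq 2\prod_{l\in\Lambda'\setminus\{k\}}\frac{1-w_kw_l}{|w_k-w_l|}\leq 2\prod_{l\in\Lambda'\setminus\{k\}}\Big(1+\frac{Cl}{|k-l|}\Big).$$
We use $\log(1+x)\leq 3x^{1/3}$, H\"older's inequality and $\#\Lambda'\leq\sqrt{2\|\Lambda'\|}$. The logarithm of the last product is then at most
$$C\|\Lambda'\|^{1/3}\Big(\sum_{l\in\Lambda'\setminus\{k\}}|k-l|^{-1/2}\Big)^{2/3}\leq C\|\Lambda'\|^{1/3}(\#\Lambda')^{1/3}\leq C\sqrt{\kappa S}.$$

\smallskip
{\sc Conclusion.} Replacing all the values $F(z_k,u)$ and $F(z_m,u)$ in \eqref{err} by $y_k(u)$ and $y_m(u)$ changes its left-hand side by at most
$$R(u):=3e^{C\sqrt{\kappa S}}\sum_{2J<k\leq\beta t}|y_k(u)-F(z_k,u)|.$$
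By Lemma \ref{analytic}, $\|R\|_\ast\leq Ct^{3/2}e^{C\sqrt{\kappa S}}q^J$. Since $S\geq\sqrt t$, we can now fix $\kappa$ so small that $\|R\|_\ast\leq Ce^{-c\sqrt S}$. Together with \eqref{err} and \eqref{blaschke} this gives
$$\E\sup_{t\leq u\leq t+1}\ \max_m\ \frac{1}{\delta(m)}\Big|y_m(u)-\sum_{k\in\Lambda'}\ell_k(w_m)y_k(u)\Big|\leq C,$$
provided that the constant $c$ in $\delta(m)$ is small enough. Finally, $x_n(k)=y_k(\tau_n)$, and the event $\{t\leq\tau_n\leq t+1\}$ is independent of $\T_n$ and has probability bounded away from zero. Restricting the last expectation to this event completes the proof.
\end{proof}

\section{Proof of Theorem \ref{info}}

In this section all constants are absolute. The main step is to show that a level has nearly the largest entropy that its mean permits, even when all lower levels are known.

\begin{Lemma}\label{entropy}
For $t\geq 2$ and $k\in\N$,
$$H\big(Y_k(t)\mid Y_1(t),\ldots,Y_{k-1}(t)\big)\geq k\log^+(t/k)-C(k+\log t).$$
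\end{Lemma}
\begin{proof}
Put $h:=t/(2k)$. We may assume that $h$ exceeds a large constant, for otherwise the right-hand side is negative. Let $j_0:=\lceil Ak/\log h\rceil+12$, with a constant $A$ to be chosen. Since
\begin{equation}\label{j0}
j_0\log h\leq Ak+13\log t,
\end{equation}
we may also assume that $j_0\leq k$. Write ${\bf Y}:=(Y_1(t),\ldots,Y_k(t))$ and, for $1\leq j\leq k+1$,
$$\mathcal B_j:=\{v\in\mathbb Z^k:\ v_l=0\text{ for }l<j,\ \ |v_l|\leq h^{l-3j/4}\text{ for }l\geq j\}.$$
Thus $\mathcal B_{k+1}=\{0\}$. We shall prove that
\begin{equation}\label{shift}
d_{\rm TV}({\bf Y}+v,{\bf Y})\leq C/h,\quad v\in\mathcal B_{j_0},
\end{equation}
where $d_{\rm TV}$ is the total variation distance between the laws.

\smallskip
{\sc Step 1: independent layers.} Retain only the children born within time $h$ of the birth of their parent. This gives a Galton--Watson process with Poisson offspring of mean $h$, whose first $k$ generations are born by time $t/2$. Its normalized generation sizes form a martingale with variance at most $1/(h-1)$. By Doob's inequality, the event
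$$E:=\{Y_j(t/2)\geq h^j/2\ \text{ for }0\leq j\leq k\}$$
has probability at least $1-4/(h-1)$. Until the end of Step 3 we condition on the history up to time $t/2$ and assume that $E$ occurs.

Consider the individuals of generation $j$ born during $(t/2,t]$ to parents born by time $t/2$. Let $\Theta_j\in\mathbb Z^k$ be the contribution to ${\bf Y}$ of these individuals and their descendants. Then $\Theta_1,\ldots,\Theta_k$ are independent, and ${\bf Y}$ differs from their sum by a constant vector. Fix $j$ and sort these individuals according to the interval $[ih,(i+1)h)$, $0\leq i<k$, that contains their age at time $t$. This gives
$$\Theta_j=\sum_{i=0}^{k-1}\sum_{b=1}^{\nu_i}\xi_{i,b},$$
where all the variables on the right are independent. Each $\nu_i$ is Poisson with mean $\mu=hY_{j-1}(t/2)\geq h^j/2$, and the $\xi_{i,b}$ are copies of a vector $\xi_i$. The coordinates of $\xi_i$ below the $j$th vanish and $\xi_i(j)=1$. For $0\leq a\leq r:=k-j$,
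\begin{equation}\label{xi}
\E\xi_i(j+a)=h^a\int_i^{i+1}\frac{x^a}{a!}\dd x,\qquad\E\xi_i(j+a)^2\leq\E Y_a(kh)^2\leq 2e^{2k}h^{2a},
\end{equation}
where the last inequality follows from \eqref{var}.

\smallskip
{\sc Step 2: solving for the mean.} Let $v\in\mathcal B_j$. We claim that there are real numbers $\gamma_0,\ldots,\gamma_r$ with
\begin{equation}\label{solve}
\sum_{i=0}^r\gamma_i\,\E\xi_i=v,\qquad|\gamma_i|\leq 4^{k+2}h^{j/4}.
\end{equation}
By \eqref{xi}, the equation says that, for every polynomial $Q$ of degree at most $r+1$,
$$\sum_{i=0}^r\gamma_i\big(Q(i+1)-Q(i)\big)=\sum_{a=0}^rh^{-a}v_{j+a}\,Q^{(a+1)}(0).$$
Let $Q_i$ be the polynomial of degree at most $r+1$ with $Q_i(x)={\bf 1}_{\{x>i\}}$ for $x=0,\ldots,r+1$. Then $1,Q_0,\ldots,Q_r$ is a basis, so the equation is solved by $\gamma_i:=\sum_ah^{-a}v_{j+a}Q_i^{(a+1)}(0)$. By Newton's formula, $Q_i(x)=\sum_{b=0}^{r+1}q_b\binom xb$ with $|q_b|\leq 2^b$. The $a$th derivative of $\binom xb$ at $0$ is the coefficient of $y^b$ in $\log^a(1+y)$. Its modulus is the coefficient of $y^b$ in $(-\log(1-y))^a$, which is at most $2^b(\log 2)^a$ (take $y=1/2$). Hence $\sum_a|Q_i^{(a)}(0)|\leq 4^{k+2}$. As $h^{-a}|v_{j+a}|\leq h^{j/4}$, \eqref{solve} follows.

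\smallskip
{\sc Step 3: the coupling.} Since $\sum_i\gamma_i=v_j$ is an integer, there are integers $d_0,\ldots,d_r$ with $|d_i-\gamma_i|\leq 1$ and $\sum_id_i=v_j$. Put $d_i:=0$ for $i>r$. The total variation distance between a Poisson law with mean $\mu$ and its unit shift is at most $\mu^{-1/2}$. So we can couple $(\nu_i)$ with a copy $(\nu_i')$, independently of the $\xi_{i,b}$, in such a way that $\nu_i'=\nu_i+d_i$ for all $i$ except on an event of probability at most
$$\mu^{-1/2}\sum_i|d_i|\leq C^kh^{-j/4}.$$
Define $\Theta_j'$ from $(\nu_i')$ and the same vectors $\xi_{i,b}$. Condition on $(\nu_i)$ and $(\nu_i')$, and suppose that the coupling succeeds. Then the first $j$ coordinates of $\Theta_j+v-\Theta_j'$ vanish. By \eqref{xi} and \eqref{solve}, its $(j+a)$th coordinate has second moment at most
$$\Big(k^2+\sum_i|d_i|\Big)\,2e^{2k}h^{2a}\leq C^kh^{2a+j/4}.$$
The bound on this coordinate in the definition of $\mathcal B_{j+1}$ is $h^{a+j/4-3/4}$. Chebyshev's inequality therefore gives
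$$\Prob\{\Theta_j+v-\Theta_j'\notin\mathcal B_{j+1}\}\leq C^kh^{2-j/4}.$$

Let $\Delta_j:=\max_{v\in\mathcal B_j}d_{\rm TV}(\Theta_j+\ldots+\Theta_k+v,\ \Theta_j+\ldots+\Theta_k)$, so that $\Delta_{k+1}=0$. The pair $(\Theta_j,\Theta_j')$ can be taken independent of the later layers. Conditioning on it gives $\Delta_j\leq C^kh^{2-j/4}+\Delta_{j+1}$. Hence $\Delta_{j_0}\leq kC^ke^{-Ak/4}h^{-1}\leq 1/h$ if $A$ is large enough. Adding the remaining layers and accounting for the complement of $E$, we obtain \eqref{shift}.

\smallskip
{\sc Step 4: from shifts to entropy.} Let $\mathcal S$ be the set of those $y$ in the support of ${\bf Y}$ for which
$$\Prob\{Y_k(t)=y_k\mid Y_l(t)=y_l,\ l<k\}>h^{-(k-j_0)}.$$
Each line parallel to the $k$th axis contains at most $h^{k-j_0}$ points of $\mathcal S$. Average \eqref{shift} over the vectors $v=(0,\ldots,0,b)$ with integer $b\in[0,h^{k-3j_0/4}]$. This gives $\Prob\{{\bf Y}\in\mathcal S\}\leq C/h+h^{-j_0/4}\leq C/h$. The conditional entropy is therefore at least $(1-C/h)(k-j_0)\log h$, and \eqref{j0} completes the proof.
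\end{proof}

Fix $\Lambda$, and put $Y_\Lambda(v):=(Y_k(v))_{k\in\Lambda}$ and $G(v):=H(Y_\Lambda(v)\mid N(v))$.

\begin{Lemma}\label{G}
For $v\geq 2$,
$$\Big|G(v)-\sum_{k\in\Lambda}k\log^+(v/k)\Big|\leq C\big(\|\Lambda\|+\log^2v\big).$$
\end{Lemma}
\begin{proof}
A nonnegative integer-valued variable with mean $a$ has entropy at most $1+\log(1+a)$. So $H(Y_k(v))\leq k\log^+(v/k)+3k$, which gives the upper bound. For $H(Y_\Lambda(v))$ in place of $G(v)$, the lower bound follows from the chain rule, Lemma \ref{entropy} and the inequality $\#\Lambda\cdot\log v\leq\|\Lambda\|+\log^2v$.

It remains to check that $H(Y_\Lambda(v))-G(v)=I(Y_\Lambda(v);N(v))$ is at most $K+1$, where $K:=\max\Lambda$. The geometric law of $N(v)$ has entropy between $v$ and $v+1$. Follow first-born children from the ancestor down to generation $K$. The individual reached has a birth time $\Gamma$ with mean $K$. Let $\mathcal G$ be generated by the birth times of all individuals except its strict descendants. Then $Y_\Lambda(v)$ is $\mathcal G$-measurable. Given $\mathcal G$, the variable $N(v)$ is a constant plus a copy of $N((v-\Gamma)^+)$. Hence $H(N(v)\mid Y_\Lambda(v))\geq\E(v-\Gamma)^+\geq v-K$, as required.
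\end{proof}

\begin{proof}[Proof of Theorem \ref{info}]
Write $\iota(m,\nu):=I(\T_m;X_\nu(\Lambda))$, which is nondecreasing in $m$. For $0<s<v$, let $\mathcal A$ be generated by the birth times of the children of the ancestor born by time $s$, and of all their descendants. The vector $(Y_\Lambda(v),N(v))$ is the sum of an $\mathcal A$-measurable vector and a copy of $(Y_\Lambda(v-s),N(v-s))$ which is independent of $\mathcal A$. Since $N(s)$ and $\T_{N(s)}$ are $\mathcal A$-measurable,
$$G(v-s)=H\big(Y_\Lambda(v)\mid N(v),\mathcal A\big)\leq H\big(Y_\Lambda(v)\mid N(v),N(s),\T_{N(s)}\big).$$
As the trees are independent of the process $N$, the right-hand side equals $G(v)-\E\,\iota(N(s),N(v))$. Thus $G$ is nondecreasing, and
$$G(v)-G(v-s)\geq\E\big[\iota(m,N(v)){\bf 1}_{\{\tau_m\leq s\}}\big].$$

Take $t:=\log n$ and $s:=\log(m+1)\leq t/4$, and integrate over $v\in[t/2,3t]$. By the monotonicity of $G$ and Lemma \ref{G},
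$$\sum_{\nu\geq m}\iota(m,\nu)\int_{t/2}^{3t}\Prob\{\tau_m\leq s,\,N(v)=\nu\}\dd v\leq s\big(G(3t)-G(t/4)\big)\leq Cs\big(\|\Lambda\|+\log^2t\big).$$
We have $\Prob\{\tau_m\leq s\}=(m/(m+1))^m\geq 1/e$, and $\tau_\nu-\log\nu$ is tight. So for large $n$ and $n\leq\nu\leq n^2$ the integral is at least
$$\Prob\{\tau_m\leq s,\ t/2\leq\tau_\nu\leq 3t-1\}\ \E\min(1,\tau_{\nu+1}-\tau_\nu)\geq c/\nu.$$
The theorem follows because $\int_1^2\iota(m,[n^u])\dd u\leq t^{-1}\sum_{\nu=n}^{n^2}\iota(m,\nu)/\nu$.
\end{proof}

\section{Appendix}

For $\alpha\in(0,1]$ consider the Biggins martingale \cite{Biggins}
$$W_s(\alpha):=e^{-\alpha s}\sum_{k\geq 0}Y_k(s)\alpha^k=1+\sum_{j\geq 1}\alpha^j\int_{[0,\,s]}e^{-\alpha v}\dd M_j(v).$$
It converges a.s.\ and in $L^2$ to a limit $W(\alpha)$, and
\begin{equation}\label{rate}
\E\big(W(\alpha)-W_s(\alpha)\big)^2=\alpha^2\int_s^\infty e^{(\alpha^2-2\alpha)v}\dd v.
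\end{equation}
The variable $W(1)$ is standard exponential. It is a function of $(\tau_n)$ and hence independent of $Z$. Further,
\begin{equation}\label{Zm}
Z_m(\alpha):=(m+1)^{-\alpha}\sum_{k\geq 0}X_m(k)\alpha^k=\frac{W_{\tau_m}(\alpha)}{W_{\tau_m}(1)^\alpha},\quad\text{whence}\quad W(\alpha)=W(1)^\alpha Z(\alpha).
\end{equation}
Let $\sigma_1<\sigma_2<\ldots$ be the birth times in the first generation. By the branching property,
\begin{equation}\label{fixed}
W_s(\alpha)=e^{-\alpha s}+\sum_{\sigma_i\leq s}\alpha e^{-\alpha\sigma_i}W^{(i)}_{s-\sigma_i}(\alpha),\qquad W(\alpha)=\sum_{i\geq 1}\alpha e^{-\alpha\sigma_i}W^{(i)}(\alpha),
\end{equation}
with independent copies $W^{(i)}$ of $W$ which are independent of $(\sigma_i)$. In the second identity, Fatou's lemma gives one inequality, and both sides have mean $1$.

\begin{Lemma}\label{nonnormal}
There is $c>0$ such that, for all small $\alpha>0$ and any coupling of $Z(\alpha)$ with a normal or constant random variable $\xi$, we have $\E|Z(\alpha)-\xi|\geq c\alpha^{10}$.
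\end{Lemma}
\begin{proof}
The moments $\E W_s(\alpha)^r$ are finite and nondecreasing in $s$. By \eqref{fixed} and Campbell's formula, for $r\geq 2$ the $r$th cumulant of $W_s(\alpha)$ lies between $0$ and $\alpha^{r-1}\E W_s(\alpha)^r/r$. The $r$th moment is the $r$th cumulant plus a polynomial in the lower cumulants. Induction on $r$ therefore shows that every moment is bounded uniformly in $s$ and $\alpha\in(0,1]$.

Let $m_r:=\E W(\alpha)^r$. By \eqref{fixed}, the $r$th cumulant of $W(\alpha)$ is $\alpha^{r-1}m_r/r$, so $m_r=1+O(\alpha)$. By \eqref{Zm}, $\E Z(\alpha)^r=m_r/\Gamma(1+r\alpha)$. Hence $Z(\alpha)/\E Z(\alpha)$ has moments $m_r\lambda_r$, where
$$\lambda_r=\frac{\Gamma(1+\alpha)^r}{\Gamma(1+r\alpha)}=1-\frac{r(r-1)\pi^2\alpha^2}{12}+O(\alpha^3).$$
Its third cumulant equals
$$m_3\lambda_3-3m_2\lambda_2+2=\alpha^2m_3/3+m_3(\lambda_3-1)-3m_2(\lambda_2-1)=\alpha^2/3+O(\alpha^3).$$

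We may assume that $\delta:=\E|Z(\alpha)-\xi|\leq 1$. Then $\E|\xi|\leq C$, so both $\xi$ and $Z(\alpha)$ are bounded in $L^6$. By H\"older's inequality, their distance in $L^3$ is at most $C\delta^{1/5}$. Since the third cumulant of $\xi$ vanishes, $\alpha^2\leq C\delta^{1/5}$ for small $\alpha$.
\end{proof}

\begin{Lemma}\label{dimension}
Let $\alpha_1,\ldots,\alpha_d\in[1/2,1)$ be distinct and ${\bf Z}:=(Z(\alpha_1),\ldots,Z(\alpha_d))$. Then $\liminf_{m\to\infty}I(\T_m;{\bf Z})/\log m\geq d/6$.
\end{Lemma}
\begin{proof}
We first show that ${\bf Z}$ has a density. Put $\alpha_0:=1$, and condition in \eqref{fixed} on all the $W^{(i)}$ and on $(\sigma_i)_{i\geq d+2}$. Then $(\sigma_1,\ldots,\sigma_{d+1})$ is uniform on a simplex, and $(W(\alpha_l))_{0\leq l\leq d}$ is a smooth function of this vector with Jacobian
$$\det\big(-\alpha_l^2W^{(i)}(\alpha_l)e^{-\alpha_l\sigma_i}\big)_{1\leq i\leq d+1,\ 0\leq l\leq d}.$$
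Since all $W^{(i)}(\alpha_l)$ are positive, the Jacobian is a linear combination of distinct exponential functions with nonzero coefficients. It is therefore nonzero almost everywhere. So $(W(\alpha_l))_{0\leq l\leq d}$ is absolutely continuous, and by \eqref{Zm} the vector ${\bf Z}$ has a density $f$.

For $\alpha\in[1/2,1]$, \eqref{rate} and Doob's inequality give $\E\sup_{v\geq s}(W_v(\alpha)-W(\alpha))^2\leq Ce^{-3s/4}$. Taking $s=(\log m)/2$ and using \eqref{Zm}, we get $Z_m(\alpha_l)-Z(\alpha_l)=O_{\Prob}(m^{-3/16})$. Let $P$ be the joint law of $(\T_m,{\bf Z})$, and let $Q$ be the product of its marginals. The event
$$A:=\Big\{\max_{1\leq l\leq d}|Z_m(\alpha_l)-Z(\alpha_l)|\leq m^{-1/6},\ f({\bf Z})\leq\log m\Big\}$$
satisfies $P(A)\to 1$ and $Q(A)\leq(2m^{-1/6})^d\log m$. By the data processing inequality, $I(\T_m;{\bf Z})\geq P(A)\log(1/Q(A))-\log 2$, and the lemma follows.
\end{proof}

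\end{document}
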